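# A short proof of the Poisson tree theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari, Landim and Thorisson join each point of a Poisson process in $\mathbb R^d$ to the first point in the unit cylinder above it. They proved that the resulting graph is a single tree for $d=2,3$, that it has infinitely many components for $d\ge4$, that all branches are finite, and that every vertex has an ancestor with a younger sister. We give a short, self-contained proof of the whole theorem. The probability that two ancestral lines meet satisfies an exact mean value equation, and this equation determines the number of components. A pigeonhole lemma then gives the statements about branches and sisters. The proof uses no martingale, coupling, generator, recurrence criterion or ergodic theorem.

## 1. Introduction

### The theorem

Let $d\ge2$ and $m=d-1$. Write a point of $\mathbb R^d$ as $s=(x(s),r(s))$, with *position* $x(s)\in\mathbb R^m$ and *time* $r(s)\in\mathbb R$. Let $B_x\subset\mathbb R^m$ be the closed unit ball centred at $x$, and let $B=B_0$. Let $S$ be a Poisson process of intensity $\lambda>0$ in $\mathbb R^d$, and let $S^\circ=S\cup\{0\}$ be its Palm version.

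For any $(x,t)\in\mathbb R^d$, whether or not it belongs to $S$, define its *mother*
$$\alpha(x,t)=\text{the earliest point of }S\text{ in }B_x\times(t,\infty).$$
The graph $\mathcal T(S)$ has vertex set $S$ and edges $(s,\alpha s)$, $s\in S$. A vertex $s$ is a *daughter* of $\alpha s$, and its *ancestors* are $\alpha s,\alpha^2s,\dots$. Its *branch* is
$$D(s)=\{s'\in S:\alpha^ns'=s\text{ for some }n\ge0\}.$$
Distinct vertices with the same mother are *sisters*. The one with the larger first coordinate is the *younger*.

**Theorem 1** (Ferrari, Landim and Thorisson [6, Theorem 3.1]). *For both $\mathcal T=\mathcal T(S)$ and $\mathcal T=\mathcal T(S^\circ)$, almost surely:*

- **(a)** *$\mathcal T$ is well defined.*
- **(b)** *If $d=2$ or $3$, then $\mathcal T$ is connected.*
- **(c)** *If $d\ge4$, then $\mathcal T$ has infinitely many components.*
- **(d)** *All branches are finite.*
- **(e)** *Every vertex has a mother.*
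- **(f)** *Every vertex has an ancestor with a younger sister.*

### Previous work

The simplest proof of the whole theorem that I know of is the original one in [6], summarized in the table below.

Gangopadhyay, Roy and Sarkar [7] proved the analogues of (b)–(d) for a lattice model. They used a martingale for $d=2$, a Lyapunov function for $d=3$, a coupling for $d\ge4$, and a Burton–Keane argument [5] for the branches. Lyapunov functions and random walk estimates also underlie the recent work on the harder directed spanning forest [8]. Holroyd and Peres [10] constructed a different one-ended tree on $S$ in every dimension.

Baccelli and Haji-Mirsadeghi [1], and the same authors with Khezeli [2], used mass transport to show that the infinite components generated by any equivariant map have one or two ends. Which case occurs depends on the model. Baccelli and Khezeli [3] use couplings to give criteria for connectedness and one-endedness of coalescing Markov trajectories. They also prove that the components of the present model are indistinguishable.

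### What is new

The contribution is the proof. We do not compare the ancestral lines with independent walks, and we do not construct the particle system of [6]. Instead we write down one exact equation for the probability $h(z)$ that two lines at separation $z$ meet. The equation holds at every separation, including the range in which the lines interact.

| Part | Proof in [6] | Proof here |
|---|---|---|
| (b), $d=2$ | Nonnegative martingale, then repeated attempts to coalesce | Minimum principle for $h$ |
| (b), $d=3$ | Recurrence of independent walks by exit estimates, then repeated couplings | The same argument |
| (c) | Transience by exit estimates, a coupling and a union bound | A two-line induction and the same union bound |
| (d) | Generator of the process of infinite lines, and a differential inequality comparing boundary with volume | Pigeonhole (surjective implies injective) and $h>0$ |
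| (f) | A further construction of independent attempts | Pigeonhole (injective implies surjective) |

Several ingredients are borrowed. Radial harmonic functions appear in [6], as does the idea that infinite lines cannot merge at a positive rate. That paper also remarks that an ergodic argument should be possible for (f). Lemma 3 is a standard mass transport fact, found in [1], and we include its proof. The logarithmic barrier comes from the classical proof of Liouville's theorem in the plane; see [9] for versions with ball averages. Conditioning on the first event that affects either of two lineages is familiar in population genetics, where [4] studies a closely related model.

## 2. Preliminaries, parts (a) and (e), and the Palm version

Let $Q=[0,1)^d$, and let $\mathcal F_t$ be generated by the points of $S$ with time at most $t$. We use the mean value property of harmonic functions and three textbook facts about Poisson processes (see [11] for background).

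- **(P1)** For fixed $t$, the points after time $t$ are independent of $\mathcal F_t$.
- **(P2)** Fix $t$ and a bounded Borel set $U\subset\mathbb R^m$ of volume $|U|>0$. Let $(u,\tau)$ be the earliest point of $S$ in $U\times(t,\infty)$. Then $u$ is uniform on $U$, and $\tau-t$ is exponential with rate $\lambda|U|$. Given $(u,\tau)$, the points after time $\tau$ form a Poisson process of intensity $\lambda$ in $\mathbb R^m\times(\tau,\infty)$.
- **(P3)** For measurable $f\ge0$, we have $\lambda\,\mathbb Ef(S^\circ)=\mathbb E\sum_{s\in S\cap Q}f(S-s)$.

Almost surely $S$ is locally finite, and no two of its points share a time or a first coordinate. Almost surely $S$ also meets every cylinder $B_x\times(t,\infty)$, since each contains one of the countably many half-infinite boxes with rational coordinates. So $\alpha$ is defined on all of $\mathbb R^d$. This proves **(a)** and **(e)** for $S$. The graph has no cycle, because the earliest vertex of a cycle would have two mothers.

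The set $N$ of configurations for which some conclusion of Theorem 1 fails is translation invariant. If $\mathbb P(S\in N)=0$, then (P3) with $f=\mathbf 1_N$ gives $\mathbb P(S^\circ\in N)=0$. So it suffices to prove the theorem for $S$.

## 3. The meeting probability

For $p,p'\in\mathbb R^d$, write $p\sim p'$ if the *lines* $(\alpha^ip)_{i\ge1}$ and $(\alpha^jp')_{j\ge1}$ share a vertex. This is an equivalence relation, and $p\sim\alpha p$. Its classes in $S$ are the components of $\mathcal T$. Put
$$h(z)=\mathbb P\big((0,0)\sim(z,0)\big),\qquad z\in\mathbb R^m.$$

**Proposition 2.**

1. *In every dimension, $h(z)>0$ for all $z$.*
2. *If $m\le2$, then $h\equiv1$.*
3. *If $m\ge3$, then $h(z)\le(2/|z|)^{m-2}$.*

**Proof.** *The equation.* Let $(u,\tau)$ be the earliest point of $S$ in $(B\cup B_z)\times(0,\infty)$. There are three cases.

- If $u\in B\cap B_z$, the two lines meet at $(u,\tau)$.
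- If $u\in B_z\setminus B$, they continue as the lines of $(0,\tau)$ and $(u,\tau)$, at separation $u$.
- If $u\in B\setminus B_z$, they continue as the lines of $(u,\tau)$ and $(z,\tau)$, at separation $z-u$.

The reflection $u\mapsto z-u$ maps $B\setminus B_z$ onto $B_z\setminus B$. Hence (P2) gives
$$|B\cup B_z|\,h(z)=|B\cap B_z|+2\int_{B_z\setminus B}h(u)\,du.\tag{1}$$
Since $h$ is bounded and $z\mapsto\mathbf 1_{B_z}$ is continuous in $L^1$, equation (1) shows that $h$ is continuous. For $|z|\ge2$ the overlap has volume zero, so $f=h$ satisfies
$$f(z)=\frac1{|B|}\int_{B_z}f(u)\,du\qquad\text{for all }|z|\ge2.\tag{2}$$

*Minimum principle.* If a continuous function $f$ on $\mathbb R^m$ satisfies (2) and attains its infimum, then it attains it at a point with $|z|<2$. Indeed, take a minimizer $z$ of least norm. If $|z|\ge2$, then (2) forces every point of $B_z$ to be a minimizer, and some of these have smaller norm.

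*Part 1.* We show that
$$\text{if $h$ attains its infimum, then }h\equiv1.\tag{3}$$
Take a minimizer $z$ with $|z|<2$. In (1), use $h(u)\ge h(z)$ and $|B\cup B_z|=|B\cap B_z|+2|B_z\setminus B|$. This gives
$$|B\cap B_z|\,h(z)\ge|B\cap B_z|>0,$$
so the minimum is $1$. This proves (3). A zero of $h$ would be a minimizer, so $h$ has no zero.

*Part 2.* Let $g(z)=|z|$ if $m=1$, and $g(z)=\log\max(|z|,1)$ if $m=2$. The function $g$ is continuous, nonnegative and tends to infinity. It satisfies (2), because on $\{|z|\ge1\}$ it agrees with a function harmonic off the origin.

For $\varepsilon>0$, the function $h+\varepsilon g$ attains its infimum. By the minimum principle,
$$h(z)+\varepsilon g(z)\ge\min_{|w|\le2}h(w)\qquad\text{for all }z.$$
Letting $\varepsilon\to0$ shows that $h$ attains its infimum. By (3), $h\equiv1$.

*Part 3.* Let $h_n(z)$ be the probability that the two lines meet after visiting at most $n$ vertices in total, counting the meeting vertex once. Then $h_0=0$ and $h_n\uparrow h$. The three cases above give (1) with $h_{n+1}$ on the left and $h_n$ on the right.

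The function $\varphi(z)=(2/|z|)^{m-2}$, with $\varphi(0)=\infty$, is harmonic off the origin. Suppose that $h_n\le\varphi$. For $|z|<2$ we have $h_{n+1}(z)\le1\le\varphi(z)$. For $|z|\ge2$ we have
$$h_{n+1}(z)=\frac1{|B|}\int_{B_z}h_n\le\frac1{|B|}\int_{B_z}\varphi=\varphi(z).$$
By induction $h_n\le\varphi$ for all $n$, so $h\le\varphi$. ∎

## 4. The number of components

Let
$$L_t=\{s\in S:\ r(s)\le t<r(\alpha s)\}$$
be the set of vertices *alive* at time $t$. Every vertex is alive at some rational time. The countable set $L_t$ is determined by $\mathcal F_t$, and the line of $s\in L_t$ is the line of $(x(s),t)$. So for fixed $t$, and for vertices $s,s'\in L_t$ chosen $\mathcal F_t$-measurably, (P1) gives
$$\mathbb P(s\sim s'\mid\mathcal F_t)=h\big(x(s')-x(s)\big).\tag{4}$$

**Proof of (b).** By (4) and Proposition 2(2), almost surely each $L_t$ with $t$ rational lies in a single component.

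By (P2), the time increments along the line of a fixed point are i.i.d. exponential, so the times along it tend to infinity. Conditioning on $\mathcal F_t$ gives the same for every vertex of $L_t$, and hence for every vertex. So any two vertices both have an ancestor in $L_t$ for all large rational $t$, and they are connected. ∎

**Proof of (c).** Fix $n$, and choose deterministic $z_1,\dots,z_n\in\mathbb R^m$ at mutual distances at least $R$. If $\mathcal T$ has fewer than $n$ components, then two of the lines of the points $(z_i,0)$ meet. By Proposition 2(3),
$$\mathbb P(\mathcal T\text{ has fewer than }n\text{ components})\le\binom n2\Big(\frac2R\Big)^{m-2}.$$
Letting $R\to\infty$ shows that this probability is zero for every $n$. ∎

## 5. Branches and sisters

**Lemma 3** (pigeonhole). *Let $A\subset S$ be selected by a measurable rule that commutes with translations, and suppose that $\alpha(A)\subset A$. Then almost surely each vertex of $A$ has finitely many daughters in $A$. Moreover, $\alpha:A\to A$ is almost surely injective if and only if it is almost surely surjective.*

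**Proof.** Let $\nu(s)$ be the number of daughters of $s$ in $A$. By stationarity,
$$\begin{aligned}
\mathbb E\sum_{s\in A\cap Q}\nu(s)
&=\sum_{k\in\mathbb Z^d}\mathbb E\,\#\{s'\in A\cap(Q+k):\alpha s'\in Q\}\\
&=\sum_{k\in\mathbb Z^d}\mathbb E\,\#\{s'\in A\cap Q:\alpha s'\in Q-k\}
=\mathbb E\,\#(A\cap Q)\le\lambda .
\end{aligned}$$
So $\nu$ is almost surely finite on $A\cap Q$, and $\mathbb E\sum_{s\in A\cap Q}(\nu(s)-1)=0$. Injectivity means $\nu\le1$ on $A$, and surjectivity means $\nu\ge1$ on $A$. If either holds almost surely, then $\nu=1$ on $A\cap Q$ almost surely. By stationarity these conclusions hold in every cube $Q+k$. ∎

**Proof of (d).** Let $I$ be the set of vertices with an infinite branch. Clearly $\alpha(I)\subset I$. By Lemma 3 with $A=S$, every vertex has finitely many daughters, so every vertex of $I$ has a daughter in $I$. Thus $\alpha:I\to I$ is surjective. By Lemma 3 it is almost surely injective.

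Fix $t$ and put $I_t=I\cap L_t$. Almost surely, distinct vertices of $I_t$ lie in different components. Indeed, suppose that $s,s'\in I_t$ and $\alpha^is=\alpha^js'$ with $i\le j$. Injectivity gives $s=\alpha^{j-i}s'$. All ancestors of $s'$ have time greater than $t$, so $i=j$ and $s=s'$.

On the other hand, $I_t$ is determined by $\mathcal F_t$, because the branch of a vertex depends only on the points up to its time. On the event $\{\#I_t\ge2\}$, take the two vertices of $I_t$ nearest the origin. By (4) and Proposition 2(1), they lie in the same component with positive conditional probability given $\mathcal F_t$. This event must therefore be null, that is, $\#I_t\le1$ almost surely.

By stationarity, the expected number of vertices of $I_t$ with position in $k+[0,1)^m$ is the same for all $k\in\mathbb Z^m$. These infinitely many equal numbers sum to at most $1$, so they vanish. Hence $I=\bigcup_{t\in\mathbb Q}I_t$ is almost surely empty. ∎

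**Proof of (f).** Let $Y$ be the set of vertices $s$ such that none of $s,\alpha s,\alpha^2s,\dots$ has a younger sister. Then $\alpha(Y)\subset Y$. The map $\alpha$ is injective on $Y$, because of any two sisters one has a younger sister.

By Lemma 3, almost surely every vertex of $Y$ has a daughter in $Y$, and hence an infinite branch. By (d), $Y$ is empty. So $\alpha s\notin Y$ for every vertex $s$, which is (f). ∎

This completes the proof of Theorem 1.

## 6. Consequences

For completeness, we derive the applications for which the theorem was proved in [6].

**Corollary 4** ([6]). *Almost surely, for both $S$ and $S^\circ$, exactly one infinite self-avoiding path starts from each vertex, and preorder traversal orders each component like $\mathbb Z$. If $\sigma$ is the successor map of this order, then $S^\circ-\sigma^n(0)$ has the law of $S^\circ$ for every $n\in\mathbb Z$. For $d=2,3$, the map $n\mapsto\sigma^n(0)$ is a bijection from $\mathbb Z$ onto $S^\circ$.*

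**Proof.** Once a self-avoiding path steps to a daughter, it stays in her branch, which is finite. So the only infinite self-avoiding path from $s$ is $s,\alpha s,\alpha^2s,\dots$.

The preorder list of a finite branch consists of its root, followed by the lists of its daughters' branches from eldest to youngest. The branches $D(\alpha^ns)$ exhaust the component of $s$, and the list of each is an interval in the list of the next. The list grows on the left at every step. It grows on the right whenever $\alpha^ns$ has a younger sister, which happens infinitely often by (f). So the component has order type $\mathbb Z$. With (b), this gives the last assertion.

The invariance in law is the argument of Mecke [12] and Thorisson [13]. The map $\sigma^n$ is a bijection of $S$ that commutes with translations. For measurable $f\ge0$,
$$\lambda\,\mathbb Ef(S^\circ-\sigma^n(0))
=\mathbb E\sum_{s\in S\cap Q}f(S-\sigma^ns)
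=\mathbb E\sum_{s\in S:\ \sigma^ns\in Q}f(S-\sigma^ns)
=\lambda\,\mathbb Ef(S^\circ).$$
The middle equality is the same shift of cubes as in Lemma 3. The other two follow from (P3) and bijectivity. ∎

**Remark.** The bound in Proposition 2(3) has the correct order. Let $m\ge3$ and $c=\min_{|w|\le2}h(w)>0$. The continuous function $h(z)-c\min(1,|z|^{2-m})$ satisfies (2), tends to $0$ at infinity, and is nonnegative for $|z|\le2$. By the minimum principle it is nonnegative everywhere. Hence, for $d\ge4$,
$$c\,|z|^{3-d}\le h(z)\le2^{d-3}|z|^{3-d}\qquad(|z|\ge1).$$
The decay exponent $d-2$ printed in the arXiv version of [6] should therefore be $d-3$. This does not affect the conclusion there, which needs only $h(z)\to0$.
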